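\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epst}{\varepsilon_{\mathrm{st}}}
\newcommand{\wh}{\widehat}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Parallel and conservative time integration of tree tensor networks:\\ arbitrary order at minimal rank}
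\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge2$ we construct a basis-update \& Galerkin (BUG) integrator for tree tensor networks that has order $2k-2$ and works with bases of rank $kr$, where $r$ is the approximation rank. A time step solves one differential equation per node. All of them run in parallel, and no preliminary evaluation of the right-hand side is needed. The same integrator conserves norm and energy for Schr\"odinger equations and dissipates energy for gradient flows, up to truncation. The constants in its error bound are independent of small singular values, of the ranks and of the tree. A fixed-rank variant has the same order and no truncation term in its bound. We also prove that the rank is optimal: on every tree, a Galerkin update of a connecting tensor in bases of rank less than $kr$ that represent the initial value has order at most $2k-4$. These results improve a recent theorem of Kusch and Sulz, which gives order two either in parallel at rank $2r$ or with conservation at rank $4r$.
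\end{abstract}

\section{Introduction}

This paper concerns the time integration of tensor differential equations
\begin{equation}\label{eq:ode}
\dot A(t)=F(t,A(t)),\qquad A(t)\in\cV=\C^{n_1\times\dots\times n_d},\qquad 0\le t\le T,
\end{equation}
whose solution has too many entries to be stored. Dynamical low-rank approximation \cite{KL07,KL10} replaces $A(t)$ by a factorized tensor, here a tree tensor network. Matrices, Tucker tensors and tensor trains are special cases. Accurate low-rank approximations usually have small singular values, and standard integrators for the factors then need very small steps. An integrator is called \emph{robust} if its error bound does not depend on these singular values.

Robustness was first obtained by projector splitting \cite{LO14,KLW16,CLW21}. Basis-update \& Galerkin (BUG) integrators are a later family that avoids substeps backward in time. They come in two kinds. Augmented BUG integrators \cite{CKL22,CLS23} update the bases and afterwards solve a Galerkin equation in the enlarged bases. This last step gives conservation of norm and energy up to truncation. Parallel BUG integrators \cite{CKL24,CKLS24} solve all differential equations at once and assemble the result from blocks, which loses the conservation properties. Second-order versions were developed for matrices in \cite{CEKL24,Ku24} and for matrix product states in \cite{Kap26}. Kusch and Sulz \cite{KS26} extended both kinds to second order on general trees. Their parallel integrator solves equations of rank $2r$. Their conservative integrator solves equations of rank $4r$, one level of the tree after the other. Both start every step with a sequential sweep that evaluates $F$.

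For matrices, higher orders are known. The closest work is that of Hauck, Kusch and Schotth\"ofer \cite{HKS26}. From an explicit Runge--Kutta method of order $p$ with $s\ge p$ stages they derive an augmented integrator of rank $(s+1)r$ and a parallel integrator of rank $sr$. The bases are built in $s$ and $s-1$ sequential stages, respectively. They also report a variant of order six at rank $5r$. Other high-order methods project or truncate explicit Runge--Kutta or multistep updates; see \cite{NR25,ZH26,Zh26} for matrices and \cite{KV19,RDV20} for tensors. These methods do not end with a Galerkin differential equation and in general conserve neither norm nor energy.

We show that full parallelism, conservation and arbitrary order can be had together, and we determine the rank that this requires. Let $k\ge2$ and $p=2k-2$.
\begin{itemize}
\item We give a multistep BUG integrator of robust order $p$ on arbitrary trees. After a start-up, each step consists of linear algebra and a single round of independent differential equations of rank at most $kr$. The error constants do not depend on the tree (Theorem~\ref{thm:main}), and the integrator has the conservation properties of the augmented BUG integrators (Theorem~\ref{thm:cons}). Conservative order two thus needs rank $2r$, and rank $4r$ gives order six.
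\item With truncation to a fixed rank the order is retained, and the term that accumulates the truncation tolerance disappears from the bound (Theorem~\ref{thm:fixed}).
\item A Galerkin update of a connecting tensor that retains the initial value and has rank less than $kr$ has order at most $p-2$, however its bases are chosen (Theorem~\ref{thm:rank}). The least rank for order $q$ is therefore exactly $(\lceil q/2\rceil+1)r$. Moreover, a method without memory needs $q$ sequential rounds for order $q$ (Theorem~\ref{thm:rounds}).
\end{itemize}

The construction has two ingredients. First, the bases span predictions of the solution at the $k$ Lobatto points of the time step. Between these points they represent the solution only up to $O(h^k)$, but this defect cancels at the end of the step. The mechanism is that of superconvergence in collocation methods \cite[Section~II.7]{HNW93}; the midpoint and trapezoidal rules were used for BUG integrators in \cite{CEKL24}. Second, the new approximation comes from the root equation alone. The other equations only serve to predict the bases of later steps, so the root need not wait for them. Running a predictor alongside a corrector goes back to Miranker and Liniger \cite{ML67}. Our node equations are a Jacobi waveform relaxation \cite{LRS82} for the block decomposition that underlies \cite{CKL24,CKLS24}.

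As in \cite{KS26}, the node equations are assumed to be solved exactly, and the constants depend on bounds for $F$, so the estimates are not uniform in stiffness. We use a constant step size. The paper is theoretical and contains no numerical experiments.

Section~\ref{sec:recap} fixes notation and recalls the second-order result. Section~\ref{sec:int} presents the integrator, its error bound and its properties. Section~\ref{sec:fixed} treats fixed ranks, and Section~\ref{sec:bar} proves the lower bounds.

\section{Recap: Tree tensor networks and second-order BUG integrators}\label{sec:recap}

We use the Euclidean inner product on $\cV$, conjugate-linear in its first argument, and the associated norm. Fix a rooted tree $\bar\tau$ with leaves $1,\dots,d$, in which every inner node has at least two children. It has $N\le 2d-1$ nodes. We identify a node with the subtree below it. We write $\sigma\le\tau$ if $\sigma$ is a subtree of $\tau$, and $\tau_1,\tau_2,\dots$ for the children of $\tau$.

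Let $\cV_\tau$ be the tensor product of the spaces $\C^{n_\ell}$ over the leaves of $\tau$, and let $\cV_\tau^c$ be the product over the other leaves. For $Y\in\cV$ and $\tau<\bar\tau$, let $\cU_\tau(Y)\subset\cV_\tau$ and $\cU^c_\tau(Y)\subset\cV^c_\tau$ be the smallest subspaces with $Y\in\cU_\tau(Y)\otimes\cU_\tau^c(Y)$. They are the ranges of the corresponding matricization of $Y$ and of its transpose, and they have the same dimension $r_\tau$. The family $(r_\tau)$ is the \emph{tree rank} of $Y$. Set $\cU^c_{\bar\tau}(Y)=\C$ and, suppressing the argument $Y$,
\begin{equation}\label{eq:W}
\cG_\tau=\begin{cases}\C^{n_\ell}&\text{if $\tau=\ell$ is a leaf},\\ \bigotimes_i\cU_{\tau_i}&\text{otherwise},\end{cases}
\qquad \cW_\tau=\cG_\tau\otimes\cU_\tau^c .
\end{equation}
Then $Y\in\cW_\tau$ for every $\tau$, and contraction gives the nestedness relations \cite{Ha12}
\begin{equation}\label{eq:nest}
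\cU_\tau\subset\cG_\tau,\qquad \cU^c_{\tau_i}\subset\cU^c_\tau\otimes\bigotimes_{j\ne i}\cU_{\tau_j}.
\end{equation}
A tree tensor network stores bases of the spaces $\cU_\tau$ through the first relation, as basis matrices at the leaves and connecting tensors at the inner nodes. Varying only the factor at $\tau$ produces the space $\cW_\tau(Y)$. The tensors of a given tree rank form a manifold, whose tangent space at $Y$ is $\sum_\tau\cW_\tau(Y)$; see \cite{UV13,CLW21}. We denote the orthogonal projector onto this space by $P(Y)$.

We truncate by the hierarchical singular value decomposition \cite{Gr10}. Given $Z\in\cV$ and target ranks $r_\tau$, let $\pi_\tau$ project the factor $\cV_\tau$ onto the leading $r_\tau$ left singular vectors of the matricization of $Z$. Let $\Theta(Z)$ be the result of applying all $\pi_\tau$ to $Z$, parents before children. Then $\Theta(Z)$ has tree rank at most $(r_\tau)$, and
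\begin{equation}\label{eq:hsvd}
\|\Theta(Z)\|\le\|Z\|,\qquad \|Z-\Theta(Z)\|^2\le\sum_{\tau<\bar\tau}\|Z-\pi_\tau Z\|^2 .
\end{equation}
\emph{Truncation with tolerance} $\vartheta$ means that the ranks are chosen so that the last sum is at most $\vartheta^2$. Thus $\vartheta$ refers to the whole network and not to a single node.

Let $F$ be bounded and Lipschitz continuous, with solutions that have bounded third derivatives. For both of their integrators, Kusch and Sulz give the bound \cite[Theorems~3.3, 4.1 and~5.3]{KS26}
\begin{equation}\label{eq:KS}
\|Y_n-A(t_n)\|\le c_0\delta+c_1h^2+c_2h\eps_r+c_3\eps_{2r}+c_4n\vartheta .
\end{equation}
Here $\delta$ is the initial error, and $\eps_r$ and $\eps_{2r}$ bound the normal component $\|(I-P(Y))F(t,Y)\|$ at the current and the doubled ranks. The constants do not depend on singular values. Their dependence on the tree is not specified.

\section{The parallel Lobatto BUG integrator}\label{sec:int}

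Fix $k\ge2$ and put $p=2k-2$. Let $0=\theta_1<\dots<\theta_k=1$ be the Lobatto nodes. Their weights $b_j$ are positive, sum to one, and integrate polynomials of degree less than $p$ exactly. For a step size $h\le T/p$ put $t_m=mh$ and $t_{m,j}=t_m+\theta_jh$. Every $C^p$ function $g$ with values in $\cV$ satisfies
\begin{equation}\label{eq:quad}
\Big\|\int_{t_m}^{t_{m+1}}g\,dt-h\sum_{j=1}^kb_j\,g(t_{m,j})\Big\|\le C_kh^{p+1}\max\|g^{(p)}\| .
\end{equation}
This and the interpolation estimates below follow from the scalar case by testing with unit vectors. Their constants therefore do not depend on $\cV$.

\subsection{Formulation of the algorithm}

Suppose that \emph{stage tensors} $X_1,\dots,X_k$ are given. We form the augmented spaces
\begin{equation}\label{eq:aug}
\cU_\tau=\sum_{j=1}^k\cU_\tau(X_j),\qquad \cU^c_\tau=\sum_{j=1}^k\cU^c_\tau(X_j),
\end{equation}
and define $\cG_\tau$ and $\cW_\tau$ from them by \eqref{eq:W}. The relations \eqref{eq:nest} carry over to these sums. Set
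\[
\cT_{\bar\tau}=\cW_{\bar\tau},\qquad \cT_\tau=(\cG_\tau\cap\cU_\tau^\perp)\otimes\cU^c_\tau\quad(\tau<\bar\tau).
\]
Let $Q_\tau$ be the orthogonal projector onto $\cT_\tau$, and let $\wh P=\sum_\tau Q_\tau$. For a single tensor, the next lemma is the usual gauged decomposition of the tangent space \cite{UV13}.

\begin{lemma}\label{lem:spaces}
The spaces $\cT_\tau$ are mutually orthogonal, and $\wh P$ is the orthogonal projector onto $\sum_\tau\cW_\tau$. Every $Z\in\operatorname{span}\{X_1,\dots,X_k\}$ lies in each $\cW_\tau$, and $\wh PP(Z)=P(Z)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:incl}
\cW_\tau\subset\cU_\sigma\otimes\cV_\sigma^c\qquad\text{whenever }\tau\not\le\sigma .
\end{equation}
If $\sigma<\tau$, this follows by iterating the first relation in \eqref{eq:nest}. If $\sigma$ and $\tau$ have no common leaf, iterate the second relation from $\tau$ up to the nearest common ancestor, and then the first one down to $\sigma$. Two distinct nodes can always be named so that $\tau\not\le\sigma$. Since $\cT_\tau\subset\cW_\tau$ and $\cT_\sigma\subset\cU_\sigma^\perp\otimes\cV^c_\sigma$, orthogonality follows.

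For $\tau<\bar\tau$ we have $\cW_\tau=\cT_\tau\oplus(\cU_\tau\otimes\cU_\tau^c)$. By \eqref{eq:nest}, the second summand lies in the space $\cW$ of the parent of $\tau$. Induction from the root gives $\sum\cW_\tau=\bigoplus\cT_\tau$. Finally, $Z\in\cU_\tau\otimes\cU_\tau^c$ for all $\tau<\bar\tau$. Hence $\cU_\tau(Z)\subset\cU_\tau$ and $\cU^c_\tau(Z)\subset\cU^c_\tau$, and so $Z\in\cW_\tau(Z)\subset\cW_\tau$ for all $\tau$.
\end{proof}

\paragraph{A parallel round.}
Let $X(t)$ be the polynomial of degree less than $k$ with $X(t_{m,j})=X_j$. A \emph{round} on $[t_m,t_{m+1}]$ solves, for every node $\tau$,
\begin{equation}\label{eq:node}
\dot E_\tau(t)=Q_\tau\Big(F\big(t,X(t)+E_\tau(t)\big)-\dot X(t)\Big),\qquad E_\tau(t_m)=0 .
\end{equation}
These $N$ equations are independent of each other. The round returns a tensor $\wh Y$ and an \emph{increment} $\Delta$,
\begin{equation}\label{eq:out}
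\wh Y=X_k+E_{\bar\tau}(t_{m+1}),\qquad \Delta=X_k-X_1+\sum_{\tau\le\bar\tau}E_\tau(t_{m+1}).
\end{equation}
Since $X(t)\in\cT_{\bar\tau}$, the function $Z=X+E_{\bar\tau}$ solves the ordinary Galerkin equation for the root tensor,
\begin{equation}\label{eq:root}
\dot Z=Q_{\bar\tau}F(t,Z),\qquad Z(t_m)=X_1,\qquad\text{and}\qquad \wh Y=Z(t_{m+1})=X_1+Q_{\bar\tau}\Delta .
\end{equation}
Given $p$ consecutive increments $\Delta_a,\dots,\Delta_{a+p-1}$, their \emph{increment polynomial} is the polynomial $S$ of degree at most $p$ with $S(t_a)=0$ and $S(t_{m+1})-S(t_m)=\Delta_m$ for $a\le m<a+p$.

\paragraph{A time step.}
For $n\ge p$ let $S_n$ be the increment polynomial of $\Delta_{n-p},\dots,\Delta_{n-1}$. For $n<p$ it is supplied by the start-up below. The step from $Y_n$ to $Y_{n+1}$ has four parts.
\begin{enumerate}
\item \textbf{Predict}: Set $X_1=Y_n$ and $X_j=\Theta\big(Y_n+S_n(t_{n,j})-S_n(t_n)\big)$ for $j=2,\dots,k$.
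\item \textbf{Augment}: Compute orthonormal bases of the spaces \eqref{eq:aug}.
\item \textbf{Integrate in parallel}: Perform one round on $[t_n,t_{n+1}]$. Call its results $\wh Y_{n+1}$ and $\Delta_n$.
\item \textbf{Truncate}: Set $Y_{n+1}=\Theta(\wh Y_{n+1})$.
\end{enumerate}

\paragraph{Start-up.}
Put $\Delta^{(0)}_m=0$ for $0\le m<p$, and let $S^{(s)}$ denote the increment polynomial of $\Delta_0^{(s)},\dots,\Delta_{p-1}^{(s)}$. Sweep $s=1,\dots,s_*$ performs a round on each of the first $p$ intervals simultaneously, with stage tensors
\[
X_j=\Theta\big(Y_0+S^{(s-1)}(t_{m,j})\big),\qquad j=1,\dots,k,
\]
and records the increments $\Delta_m^{(s)}$. Then $S_0=\dots=S_{p-1}=S^{(s_*)}$.

In the rank-adaptive integrator of this section, $s_*=p$ and $\Theta$ is truncation with tolerance $\vartheta$.

\begin{remark}
If the stage tensors have ranks at most $r$, the spaces \eqref{eq:aug} have dimension at most $kr$. By \eqref{eq:nest}, their bases are obtained in factorized form from two sweeps of QR decompositions, which do not involve $F$. The argument of $F$ in \eqref{eq:node} stays in $\cW_\tau$, and $\cT_\tau\subset\cW_\tau$. So \eqref{eq:node} is an equation for one basis matrix or connecting tensor of rank at most $kr$. Its right-hand side is the usual reduced function at that node \cite{CLW21,KS26}, followed for $\tau<\bar\tau$ by projection onto $\cG_\tau\cap\cU_\tau^\perp$. As in other parallel BUG integrators, orthogonalization, the set-up of the reduced functions and truncation are sweeps over the tree.

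The price of the method is memory and linear algebra. By \eqref{eq:incl} and the inclusion $\cW_\tau\subset\cV_\sigma\otimes\cU^c_\sigma$ for $\tau\le\sigma$, each of the $p$ stored increments has ranks at most $2kr$. The sums truncated in the prediction have ranks at most $(2kp+1)r$.
\end{remark}

\subsection{Robust error bound of order $2k-2$}

Let $B_n$ be the solution of \eqref{eq:ode} with $B_n(t_n)=Y_n$. Derivatives of $F$ are taken in the real sense, and $DF$ is the derivative with respect to $Y$. We assume the following.
\begin{enumerate}[label=A\arabic*,ref=A\arabic*]
\item\label{A1} $F$ is of class $C^{p+1}$, and $\|DF\|\le M$ and $\|D^2F\|\le M$ everywhere. All partial derivatives of $F$ of orders $0,\dots,p+1$ are bounded by $M$ on $[0,T]\times\Omega$. Here $\Omega$ is either $\cV$, or an open ball about the origin that contains $B_n(t)$ whenever $t\in[0,T]$ and $|t-t_n|\le ph$.
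\item\label{A2} $\|Y_0-A(0)\|\le\delta$.
\end{enumerate}
Balls are admitted in order to cover linear problems. Let $\mu\in[0,M]$ be such that
\[
\re\langle Y-Z,F(t,Y)-F(t,Z)\rangle\le\mu\|Y-Z\|^2\qquad\text{for all }t,Y,Z .
\]
The \emph{normal component of a round} is
\begin{equation}\label{eq:eps}
\eps=\max_j\big\|(I-\wh P)F(t_{m,j},X_j)\big\| .
\end{equation}
We write $\eps_n$ for its value in step $n$ and $\epst$ for its largest value in the start-up.

\begin{theorem}\label{thm:main}
Assume \ref{A1} and \ref{A2}. There are constants $C$ and $h_0>0$, depending only on $k$ and $M$, such that for $h\le h_0$ and $0<t_n\le T$ the rank-adaptive integrator satisfies
\[
\|Y_n-A(t_n)\|\le e^{\mu t_n}\Big[\delta+C\Big(t_nh^{2k-2}+h\epst+h\sum_{m<n}\eps_m+n\vartheta\Big)\Big].
\]
In particular, $C$ and $h_0$ are independent of singular values, ranks, mode sizes, $d$ and the tree.
\end{theorem}

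To compare this with \eqref{eq:KS}, note that Lemma~\ref{lem:spaces} gives, for every $Z$ in the span of the stage tensors,
\begin{equation}\label{eq:epscomp}
\|(I-\wh P)F(t,X_j)\|\le\|(I-P(Z))F(t,Z)\|+M\|Z-X_j\| .
\end{equation}
The choice $Z=X_j$ shows that \eqref{eq:eps} is at most the normal component $\eps_r$ at the ranks of the stage tensors. Letting a generic $Z$ tend to $X_j$ shows that it is also at most the normal component at the largest rank in the span. So $h\epst$ corresponds to the term $h\eps_r$ in \eqref{eq:KS}, and $\eps_m$ corresponds to $\eps_{2r}$.

The proof has three parts.
\begin{itemize}
\item Lemma~\ref{lem:round} shows that a round is superconvergent, and that errors in the stage tensors enter the increment with a factor $h$.
\item Lemma~\ref{lem:pred} bounds the prediction error by the errors of the increments.
\item Lemma~\ref{lem:sum} uses the factor $h$ to show that the resulting feedback is stable.
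\end{itemize}
Until the end of Section~\ref{sec:fixed}, we take $h\le1$, and $C$ denotes constants that depend only on $k$ and $M$. We write $[B]_m=B(t_{m+1})-B(t_m)$. If a solution $B$ takes values in $\Omega$, then by the chain rule its derivatives of orders $1,\dots,p+1$ are bounded by $C$. The same holds for the derivatives of orders $0,\dots,p$ of $J(t)=DF(t,B(t))$.

\begin{lemma}\label{lem:round}
Consider a round on $[t_m,t_{m+1}]$ with normal component $\eps$. Let $B$ be a solution of \eqref{eq:ode} with values in $\Omega$ on this interval, and let $\rho=\max_j\|X_j-B(t_{m,j})\|$. Then
\begin{align}
\|\Delta-\wh P[B]_m\|&\le Ch(\rho+h^p),\label{eq:ra}\\
\|\Delta-[B]_m\|&\le Ch(\rho+h^p)+h\eps .\label{eq:rb}
\end{align}
If $X_1=B(t_m)$, then also
\begin{equation}\label{eq:rc}
\|\wh Y-B(t_{m+1})\|\le C(\rho+h^{p+1}).
\end{equation}
\end{lemma}

\begin{proof}
(a) \emph{A first bound.} Put $R=B-X$. Write $R=R_0+R_1$, where $R_0$ is the error of polynomial interpolation of $B$ at the $k$ nodes. Then $R_0$ vanishes at the nodes, $\|R_0\|\le Ch^k$, and the derivatives of $R_0$ up to order $p$ are bounded by $C$. The polynomial $R_1$ satisfies $\|R_1\|\le C\rho$.

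Put $E=\sum_\tau E_\tau$ and $W=E-\wh PR$. By Lemma~\ref{lem:spaces}, $Q_\tau E=E_\tau$ and $\|E\|^2=\sum_\tau\|E_\tau\|^2$. We have $\|W(t_m)\|\le\rho$. Since $\wh PX=X$, equation \eqref{eq:out} gives
\begin{equation}\label{eq:Wincr}
[W]_m=\Delta-\wh P[B]_m .
\end{equation}
Omitting the argument $t$, we obtain from \eqref{eq:node}
\begin{equation}\label{eq:Wdot}
\dot W=\wh P\big(F(X)-F(B)\big)+\sum_\tau Q_\tau\big(F(X+E_\tau)-F(X)\big).
\end{equation}
The terms of the sum are orthogonal, so its norm is at most $M(\sum_\tau\|E_\tau\|^2)^{1/2}=M\|E\|$. This is why the number of nodes does not appear. Hence $\|\dot W\|\le M\|W\|+2M\|R\|$, and Gronwall's inequality yields
\begin{equation}\label{eq:u}
u:=\|R\|+\|E\|\le C(\rho+h^k)\qquad\text{on }[t_m,t_{m+1}].
\end{equation}

(b) \emph{Linearization.} Let $\bar J=\sum_\tau Q_\tau JQ_\tau$. This real-linear map is block diagonal, so $\|\bar J^{(i)}\|\le\|J^{(i)}\|\le C$ for $i\le p$. By \ref{A1},
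\[
\|F(X)-F(B)+JR\|\le 2M\min(1,u)\|R\|,\qquad
\|F(X+E_\tau)-F(X)-JE_\tau\|\le2M\min(1,u)\|E_\tau\| .
\]
We insert this in \eqref{eq:Wdot} and use orthogonality again. This gives $\dot W=\bar JE-\wh PJR+G$ with $\|G\|\le2M\min(u,u^2)$. For $x,y\ge0$ we have $\min(x+y,(x+y)^2)\le2x+4y^2$, as one sees by distinguishing $x\ge y$ and $x<y$. So \eqref{eq:u} implies $\|G\|\le C(\rho+h^{2k})$. Substituting $E=W+\wh PR$ and setting $K=\bar J-\wh PJ$, we arrive at
\[
\dot W=\bar JW+KR_0+G_1,\qquad G_1=G+KR_1,\qquad \|G_1\|\le C(\rho+h^p).
\]

(c) \emph{Superconvergence.} Let $\dot\Psi=-\Psi\bar J$ with $\Psi(t_{m+1})=I$. The derivatives of $\Psi$ of orders $0,\dots,p$ are bounded by $C$, and $\|\Psi(t_m)-I\|\le Ch$. Variation of constants gives
\[
[W]_m=(\Psi(t_m)-I)W(t_m)+\int_{t_m}^{t_{m+1}}\Psi G_1\,dt+\int_{t_m}^{t_{m+1}}\Psi KR_0\,dt .
\]
The first two terms are bounded by $Ch(\rho+h^p)$. The integrand $\Psi KR_0$ vanishes at all Lobatto nodes, and its $p$th derivative is bounded by $C$. By \eqref{eq:quad}, its integral is at most $Ch^{p+1}$. With \eqref{eq:Wincr}, this proves \eqref{eq:ra}.

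(d) \emph{The other two bounds.} Apply \eqref{eq:quad} to $(I-\wh P)\dot B$. At each node this function has norm at most $\eps+M\rho$. Therefore $\|(I-\wh P)[B]_m\|\le h\eps+Ch(\rho+h^p)$, and \eqref{eq:rb} follows. If $X_1=B(t_m)$, then \eqref{eq:root} and $X_1,X_k\in\cT_{\bar\tau}$ give
\[
\wh Y-B(t_{m+1})=Q_{\bar\tau}\big(\Delta-\wh P[B]_m\big)+(I-Q_{\bar\tau})\big(X_k-B(t_{m+1})\big),
\]
which implies \eqref{eq:rc}.
\end{proof}

\begin{lemma}\label{lem:pred}
Let $S$ be the increment polynomial of $\Delta_a,\dots,\Delta_{a+p-1}$. Let $\mathcal I$ be $[t_a,t_{a+p}]$ or $[t_a,t_{a+p+1}]$, and let $B$ be a solution with values in $\Omega$ on $\mathcal I$. Then for $t,t'\in\mathcal I$,
\[
\big\|S(t)-S(t')-\big(B(t)-B(t')\big)\big\|\le C\Big(h^{p+1}+\max_{a\le m<a+p}\|\Delta_m-[B]_m\|\Big).
\]
\end{lemma}

\begin{proof}
The increment polynomial $S^B$ of the exact increments interpolates $B-B(t_a)$ at $t_a,\dots,t_{a+p}$. Its error on $\mathcal I$ is at most $Ch^{p+1}$. At these $p+1$ points, $S-S^B$ is bounded by $p\max_m\|\Delta_m-[B]_m\|$. The Lagrange polynomials for these points are bounded by $C$ on $\mathcal I$.
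\end{proof}

We state the next lemma so that it also applies in Section~\ref{sec:fixed}. Every tensor $Z$ that the algorithm truncates has a \emph{target} $Z^\star$. The target is $B_n(t_{n,j})$ for stage $j$ of step $n$, it is $B_n(t_{n+1})$ for $\wh Y_{n+1}$, and it is $B_0(t_{m,j})$ in the start-up.

\begin{lemma}\label{lem:sum}
Assume \ref{A1}. Suppose that for some $\lambda\ge1$ and $\eta\ge0$ every truncation satisfies
\begin{equation}\label{eq:trunc}
\|\Theta(Z)-Z^\star\|\le\lambda\|Z-Z^\star\|+\eta .
\end{equation}
Suppose also that $s_*=2p$, or that $\lambda=1$ and $s_*=p$. There is $h_0=h_0(k,M)>0$ such that for $\lambda^2h\le h_0$ the local errors $\xi_m=\|Y_{m+1}-B_m(t_{m+1})\|$ satisfy, for $n\ge1$,
\[
\sum_{m<n}\xi_m\le C\lambda^2\Big(t_nh^p+h\epst+h\sum_{m<n}\eps_m\Big)+C\lambda n\eta .
\]
\end{lemma}

\begin{proof}
We take $h_0\le1$, so that $\lambda h\le\lambda^2h\le1$.

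(a) \emph{Start-up.} Let $g_s=\max_{m<p}\|\Delta_m^{(s)}-[B_0]_m\|$. Then $g_0\le Mh$. By Lemma~\ref{lem:pred} and \eqref{eq:trunc}, the stage tensors of sweep $s$ differ from their targets by at most $\eta+C\lambda(h^{p+1}+g_{s-1})$. Now \eqref{eq:rb} gives
\[
g_s\le C_1\lambda h\,g_{s-1}+C(h^{p+1}+h\eta)+h\epst
\]
with $C_1=C_1(k,M)$. Choose $h_0\le1/(2C_1)$. If $\lambda=1$ and $s_*=p$, then $(\lambda h)^{s_*}=h^p$. If $s_*=2p$, then $(\lambda h)^{s_*}=(\lambda^2h)^ph^p\le h^p$. In both cases, iteration yields
\begin{equation}\label{eq:g}
g:=g_{s_*}\le C(h^{p+1}+h\eta+h\epst).
\end{equation}

(b) \emph{Time steps.} In step $n$ let $\rho_n=\max_j\|X_j-B_n(t_{n,j})\|$ and $\zeta_n=\|\Delta_n-[B_n]_n\|$. Lemma~\ref{lem:round} and \eqref{eq:trunc} give
\begin{equation}\label{eq:zx}
\zeta_n\le Ch(\rho_n+h^p)+h\eps_n,\qquad \xi_n\le\eta+C\lambda(\rho_n+h^{p+1}).
\end{equation}
The solutions $B_m$ and $B_{m+1}$ differ by $\xi_m$ at $t_{m+1}$, and hence by at most $e^{M|t-t_{m+1}|}\xi_m$ at time $t$. Integrating the difference of their derivatives gives
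\[
\|[B_{m+1}]_i-[B_m]_i\|\le Ch\,\xi_m\qquad\text{for }|i-m|\le p .
\]
We use this to compare the increments that define $S_n$ with those of $B_n$. For $n\ge p$ and $n-p\le i<n$ we get $\|\Delta_i-[B_n]_i\|\le\zeta_i+Ch\sum_{m=i}^{n-1}\xi_m$. For $n,i<p$ we get $\|\Delta_i^{(s_*)}-[B_n]_i\|\le g+Ch\sum_{m<n}\xi_m$. Lemma~\ref{lem:pred} with $B=B_n$ and \eqref{eq:trunc} now yield
\begin{equation}\label{eq:rho}
\rho_n\le\eta+C\lambda\Big(h^{p+1}+\mathbf 1_{n<p}\,g+\sum_{m=\max(0,n-p)}^{n-1}(\zeta_m+h\xi_m)\Big).
\end{equation}

(c) \emph{Summation.} By \eqref{eq:zx}, $\zeta_m+h\xi_m\le C\lambda h\rho_m+Ch^{p+1}+h\eps_m+h\eta$. Each index $m$ occurs in at most $p$ of the sums in \eqref{eq:rho}. So $\Sigma=\sum_{m<n}\rho_m$ satisfies
\[
\Sigma\le C\lambda^2h\,\Sigma+Cn\eta+C\lambda\Big(nh^{p+1}+g+h\sum_{m<n}\eps_m\Big).
\]
For $h_0$ small enough, the first term on the right is at most $\Sigma/2$. We absorb it, insert \eqref{eq:g}, and sum the second inequality in \eqref{eq:zx}.
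\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Truncation with tolerance $\vartheta$ satisfies \eqref{eq:trunc} with $\lambda=1$ and $\eta=\vartheta$. By the definition of $\mu$, we have $\|Y_{m+1}-A(t_{m+1})\|\le\xi_m+e^{\mu h}\|Y_m-A(t_m)\|$. Hence
\begin{equation}\label{eq:fan}
\|Y_n-A(t_n)\|\le e^{\mu t_n}\Big(\delta+\sum_{m<n}\xi_m\Big),
\end{equation}
and Lemma~\ref{lem:sum} completes the proof.
\end{proof}

\begin{remark}
For $k=2$ we have $p=k$, and \eqref{eq:ra} follows directly from \eqref{eq:Wincr}--\eqref{eq:u}. It is then enough that $F$ is Lipschitz continuous and that the $B_n$ have bounded derivatives of orders one to three. At second order we therefore need no more smoothness than \cite{KS26}.
\end{remark}

\subsection{Properties}

The approximation $\wh Y_{n+1}$ solves a Galerkin equation on a linear space that contains $Y_n$. The arguments of \cite{CKL22,CLS23} therefore apply, although all equations of the step run in parallel. Below, $\cE$ is a real-valued $C^1$ function on $\cV$, and $\nabla\cE$ is its gradient with respect to $\re\langle\cdot,\cdot\rangle$.

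\begin{theorem}\label{thm:cons}
Let $F$ be continuous, and Lipschitz continuous in $Y$. For every step size and every $n\ge0$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\re\langle Y,F(t,Y)\rangle=0$ for all $t$ and $Y$, then $\|\wh Y_{n+1}\|=\|Y_n\|$.
\item If $F=-\iu\nabla\cE$, then $\cE(\wh Y_{n+1})=\cE(Y_n)$.
\item If $F=-\nabla\cE$, then $\cE(\wh Y_{n+1})=\cE(Y_n)-\int_{t_n}^{t_{n+1}}\|Q_{\bar\tau}\nabla\cE(Z)\|^2dt$, with $Z$ from \eqref{eq:root}.
\end{enumerate}
Truncation with tolerance $\vartheta$ changes the norm by at most $\vartheta$. It changes $\cE$ by at most $\vartheta\max\|\nabla\cE\|$, where the maximum is taken over the segment from $\wh Y_{n+1}$ to $Y_{n+1}$.
\end{theorem}

\begin{proof}
We have $Z(t_n)=Y_n$ and $Q_{\bar\tau}Z=Z$. Therefore $\frac{d}{dt}\|Z\|^2=2\re\langle Z,F(t,Z)\rangle$ and $\frac{d}{dt}\cE(Z)=\re\langle Q_{\bar\tau}\nabla\cE(Z),Q_{\bar\tau}F(t,Z)\rangle$. Since $Q_{\bar\tau}$ is complex-linear, (i)--(iii) follow. The last statement follows from the triangle inequality and the mean value theorem.
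\end{proof}

\begin{remark}
Consider the Schr\"odinger equation $F(Y)=-\iu HY$ with $H$ self-adjoint and $\|Y_0\|=1$. Parts (i) and (ii) apply with $\cE(Y)=\frac12\langle Y,HY\rangle$, and \eqref{eq:hsvd} gives $\|Y_n\|\le1$. After rescaling time so that $\|H\|=1$, \ref{A1} holds with $M=2$ on the ball of radius $2$, and $\mu=0$. Undoing the scaling, we obtain for $h\|H\|\le c_k$
\[
\|Y_n-A(t_n)\|\le\delta+C_k\Big(t_n\|H\|^{p+1}h^p+h\epst+h\sum_{m<n}\eps_m+n\vartheta\Big),
\]
where $c_k$ and $C_k$ depend on $k$ alone.
\end{remark}

\section{The fixed-rank integrator}\label{sec:fixed}

Theorem~\ref{thm:main}, like \eqref{eq:KS}, does not control the ranks selected by the tolerance. We now prescribe them. The idea of bounding the truncation error by the normal component is due to Kieri and Vandereycken \cite{KV19}.

\subsection{Formulation of the algorithm}

Let $\cM$ be the manifold of tensors with the tree rank $(r_\tau)$ of $Y_0$. Its closure $\overline\cM$ consists of all tensors of tree rank at most $(r_\tau)$. Indeed, each such tensor has a network representation with these sizes. The parameters that give full tree rank form a nonempty Zariski-open set, which is dense.

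Let $\Theta$ be the truncation to the ranks $(r_\tau)$. If the result is rank deficient, replace it by any point of $\cM$ within distance $h^{p+1}$. By \eqref{eq:hsvd} and the optimality of the truncated matrix singular value decomposition,
\begin{equation}\label{eq:quasi}
\|Z-\Theta(Z)\|\le\sqrt{N-1}\,\dist(Z,\cM)+h^{p+1}.
\end{equation}
The fixed-rank integrator is the algorithm of Section~\ref{sec:int} with this $\Theta$ and with $s_*=2p$. All its differential equations have ranks at most $(kr_\tau)$. Parts (i)--(iii) of Theorem~\ref{thm:cons} hold unchanged.

\subsection{Robust error bound}

We add the standard assumption on the normal component, as in \cite[Section~5.3]{KS26}.
\begin{enumerate}[label=A\arabic*,ref=A\arabic*,start=3]
\item\label{A3} $\|(I-P(Y))F(t,Y)\|\le\eps_r$ for all $t$ and all $Y\in\cM\cap\Omega$. If $\Omega$ is a ball, it also contains the stage tensors.
\end{enumerate}

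\begin{theorem}\label{thm:fixed}
Assume \ref{A1}--\ref{A3}. There are $C$ and $h_0>0$, depending only on $k$ and $M$, such that for $Nh\le h_0$ and $t_n\le T$ the fixed-rank integrator satisfies
\[
\|Y_n-A(t_n)\|\le e^{\mu t_n}\Big[\delta+CNt_n\big(h^{2k-2}+\eps_r\big)\Big].
\]
\end{theorem}

We need to know that exact solutions leave $\cM$ slowly. The following proof does not require the projected differential equation to have a solution of constant rank.

\begin{lemma}\label{lem:dist}
Under \ref{A1} and \ref{A3}, $\dist(B_n(t),\cM)\le Ch\eps_r$ for $t_n\le t\le\min(t_{n+p},T)$.
\end{lemma}

\begin{proof}
The function $\psi(t)=\dist(B_n(t),\cM)$ is Lipschitz continuous, and $\psi(t_n)=0$. By Gronwall's inequality it suffices to show $\psi'\le M\psi+\eps_r$ at every interior point $t$ where $\psi$ is differentiable. If $\psi(t)=0$, then $\psi'(t)=0$.

Otherwise let $Z\in\overline\cM$ be a nearest point to $B_n(t)$, and put $V=(B_n(t)-Z)/\psi(t)$. Since $\overline\cM$ is a cone, $\|Z\|\le\|B_n(t)\|$, so $Z\in\Omega$. We have $\psi(t')\le\|B_n(t')-Z\|$, with equality at $t'=t$. Hence
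\[
\psi'(t)=\re\langle V,F(t,B_n(t))\rangle\le M\psi(t)+|\langle V,F(t,Z)\rangle| .
\]
Choose $Z_i\in\cM\cap\Omega$ with $Z_i\to Z$. Along a subsequence, the orthogonal projectors $\Pi_{\tau,i}$ onto $\cW_\tau(Z_i)$ converge to orthogonal projectors $\Pi_\tau$. As $Z_i\in\cW_\tau(Z_i)\subset\overline\cM$, the range of $\Pi_\tau$ contains $Z$ and lies in $\overline\cM$. So $Z$ is also the nearest point to $B_n(t)$ in this linear space, which means $\Pi_\tau V=0$. Lemma~\ref{lem:spaces}, applied with all stage tensors equal to $Z_i$, gives $\|P(Z_i)V\|^2\le\sum_\tau\|\Pi_{\tau,i}V\|^2\to0$. Consequently
\[
|\langle V,F(t,Z)\rangle|=\lim_i|\langle V,(I-P(Z_i))F(t,Z_i)\rangle|\le\eps_r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:dist}, every target lies within $Ch\eps_r$ of $\cM$. So \eqref{eq:quasi} implies \eqref{eq:trunc} with $\lambda=1+\sqrt{N-1}$ and $\eta=h^{p+1}+C\sqrt N\,h\eps_r$. Note that $\lambda^2\le2N$. All stage tensors lie in $\cM\cap\Omega$, so \eqref{eq:epscomp} gives $\epst\le\eps_r$ and $\eps_m\le\eps_r$. The claim follows from Lemma~\ref{lem:sum} and \eqref{eq:fan}.
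\end{proof}

\section{Order barriers}\label{sec:bar}

In this section, order $q$ means a local error $O(h^{q+1})$ on smooth problems whose normal components vanish.

\subsection{The rank of the Galerkin step}

A Galerkin step on a subspace $\cW$, with orthogonal projector $\Pi$, solves
\begin{equation}\label{eq:gal}
\dot Z=\Pi F(t,Z),\qquad Z(0)=\Pi Y_0 .
\end{equation}
For a norm-conserving problem it conserves the norm only if $Y_0\in\cW$, so we assume this. If the step updates a connecting tensor, then $\cW$ is the tensor product of the spaces spanned by the bases adjacent to that node. One of these bases involves the first mode. Hence, whatever the tree,
\begin{equation}\label{eq:prod}
\cW=\cU\otimes\cU',\qquad \cU\subset\bigotimes_{\ell\in\alpha}\C^{n_\ell},\qquad \cU'\subset\bigotimes_{\ell\notin\alpha}\C^{n_\ell},\qquad 1\in\alpha\subsetneq\{1,\dots,d\},
\end{equation}
and $\dim\cU$ is one of the ranks of the step. In the next theorem, $\cW$ may depend in any way on $h$, on $F$ and on the exact solution.

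\begin{theorem}\label{thm:rank}
Let $k\ge2$, $r\ge1$, $d\ge2$, $n_1\ge kr$ and $n_2,\dots,n_d\ge r$. There are a smooth $F$ with bounded derivatives on $[0,1]\times\cV$, an initial value $Y_0=A(0)$, and constants $c,h_1>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $(I-P(Y))F(t,Y)=0$ for all $t$ and $Y$, on every tree.
\item For $t\le h_1$, every matricization of $A(t)$ has rank $r$, and its nonzero singular values are at least $1$.
\item For $h\le h_1$ and every space \eqref{eq:prod} with $Y_0\in\cW$ and $\dim\cU<kr$, the solution of \eqref{eq:gal} satisfies
\[
\|Z(h)-A(h)\|\ge c\,h^{2k-3}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) \emph{The problem.} Put $\nu=k-1$. Choose orthonormal vectors $e_{aj}\in\C^{n_1}$ for $1\le a\le r$ and $0\le j\le\nu$. Let $v_a$ be the tensor product of the $a$th coordinate vectors in the modes $2,\dots,d$. Set
\[
G_{aj}=e_{aj}\otimes v_a,\qquad A(t)=\sum_{a=1}^r\sum_{j=0}^\nu t^jG_{aj}.
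\]
This curve satisfies (ii). For $Y\in\cV$, let $y_a\in\C^{n_1}$ be the contraction of $Y$ with $v_a$. Define
\[
f_a(t,Y)=\sum_{j=1}^\nu jt^{j-1}e_{aj}+\|Y-A(t)\|^2e_{a0}+\iu\,\re\langle G_{a\nu},Y-A(t)\rangle\sum_{j=0}^{\nu-2}t^{\nu-2-j}e_{aj}
\]
and, with $^+$ denoting the pseudoinverse and $\times_1$ multiplication in the first mode,
\[
F(t,Y)=\chi(Y)\;Y\times_1\big([f_1,\dots,f_r]\,[y_1,\dots,y_r]^+\big).
\]
Here $\chi$ is smooth, equals one near $Y_0$, and has compact support in the open set where $y_1,\dots,y_r$ are linearly independent. Then $F$ is smooth with bounded derivatives. It only changes the basis matrix of the first leaf, which proves (i). Where $\chi=1$, we have
\begin{equation}\label{eq:test}
\langle G_{aj},F(t,Y)\rangle=\langle e_{aj},f_a(t,Y)\rangle,\qquad F(t,A(t))=\dot A(t).
\end{equation}
Since $\|\dot Z\|\le\sup\|F\|$, there is $h_1\in(0,1]$, independent of $\cW$, such that $\chi(A(t))=\chi(Z(t))=1$ for $t\le h_1$.

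Let $R=Z-A$, and suppose that $\|R(h)\|\le\gamma^2h^{2\nu-1}$ for some $\gamma\in(0,1]$. We show that $\gamma$ is bounded away from zero. Constants $C$ are now independent of $h$, $\gamma$ and $\cW$. With $\Phi=F(t,Z)-F(t,A)$ we have
\begin{equation}\label{eq:PR}
\Pi R(t)=\int_0^t\Pi\Phi\,dt',\qquad (I-\Pi)R=-(I-\Pi)A,\qquad\|\Phi\|\le C\|R\| .
\end{equation}
Factor $G_{aj}=g_{aj}\otimes w_a$ according to \eqref{eq:prod}, with orthonormal families $(g_{aj})$ and $(w_a)$. From $Y_0\in\cW$ we get $g_{a0}\in\cU$ and $w_a\in\cU'$. Hence $G_{a0}\in\cW$, and $(I-\Pi)G_{aj}=g_{aj}^\perp\otimes w_a$, where $g^\perp_{aj}$ is the component of $g_{aj}$ orthogonal to $\cU$. Put $\beta_{aj}=\|g^\perp_{aj}\|$. The projector onto $\cU$ has trace $\dim\cU$, so
\begin{equation}\label{eq:trace}
\sum_{a,j}\beta_{aj}^2\ge kr-\dim\cU\ge1 .
\end{equation}
We show that all $\beta_{aj}$ are small when $\gamma$ is small.

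(b) \emph{The directions $j<\nu$.} Test the first identity in \eqref{eq:PR} with $G_{10}\in\cW$ and take real parts. By \eqref{eq:test} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L2}
\int_0^h\|R\|^2dt=\re\langle G_{10},R(h)\rangle\le\gamma^2h^{2\nu-1},\qquad \int_0^h\|\Phi\|\,dt\le C\gamma h^\nu .
\end{equation}
On the other hand, $\|R\|^2\ge\|(I-\Pi)A\|^2=\sum_a\|\sum_jt^jg_{aj}^\perp\|^2$. The Gram matrix of the monomials on $[0,1]$ is positive definite. After scaling, this gives $\sum_{a,j}h^{2j+1}\beta_{aj}^2\le C\int_0^h\|R\|^2dt$. Thus
\begin{equation}\label{eq:beta}
\beta_{aj}\le C\gamma h^{\nu-1-j}\le C\gamma\qquad(0\le j\le\nu-1).
\end{equation}

(c) \emph{The direction $j=\nu$.} Fix $a$ and put $\omega(t)=\re\langle G_{a\nu},R(t)\rangle$. Let $0\le l\le\nu-2$ and $j=\nu-2-l$. By \eqref{eq:test}, $\im\langle G_{aj},\Phi\rangle=t^l\omega$. Splitting $\Phi=\Pi\Phi+(I-\Pi)\Phi$ and using \eqref{eq:PR}, \eqref{eq:L2} and \eqref{eq:beta}, we find
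\begin{equation}\label{eq:mom}
\Big|\int_0^ht^l\omega\,dt\Big|\le\|R(h)\|+\beta_{aj}\int_0^h\|\Phi\|\,dt\le C\gamma^2h^{\nu+l+1}.
\end{equation}
Consider the real polynomial
\[
\varphi(x)=h^{-\nu}\re\langle G_{a\nu},(I-\Pi)A(hx)\rangle .
\]
It has degree at most $\nu$, and its coefficient of $x^\nu$ is $\beta_{a\nu}^2$. By \eqref{eq:PR} and \eqref{eq:L2}, $|\varphi(x)+h^{-\nu}\omega(hx)|\le h^{-\nu}\|\Pi R(hx)\|\le C\gamma$ on $[0,1]$. Together with \eqref{eq:mom}, $Y_0\in\cW$ and the bound on $R(h)$, this gives
\[
\varphi(0)=0,\qquad|\varphi(1)|\le\gamma,\qquad\Big|\int_0^1x^l\varphi(x)\,dx\Big|\le C\gamma\quad(0\le l\le\nu-2).
\]
These $\nu+1$ functionals determine a polynomial of degree at most $\nu$. Indeed, if they all vanish, the polynomial is $x(1-x)\phi(x)$ with $\deg\phi\le\nu-2$, and $\int_0^1x(1-x)\phi^2dx=0$ forces $\phi=0$. So all coefficients of $\varphi$ are bounded by $C\gamma$. In particular $\beta_{a\nu}^2\le C\gamma$.

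With \eqref{eq:trace} and \eqref{eq:beta} we conclude that $1\le C\gamma$. Since $2\nu-1=2k-3$, this proves (iii).
\end{proof}

Thus a rank below $kr$ allows order at most $2k-4$. Conversely, if $\eps_r=0$, then \eqref{eq:g}, \eqref{eq:rho} and \eqref{eq:rc} show that the fixed-rank integrator has $\|\wh Y_1-B_0(h)\|=O(h^{2k-1})$ at rank $kr$. Hence $(\lceil q/2\rceil+1)r$ is the least rank at which such a Galerkin step has order $q$ for all smooth problems with solutions of rank $r$ and vanishing normal component.

The theorem concerns the result of the Galerkin step before truncation. If $\alpha=\{1\}$, as for matrices and Tucker tensors, then $Z(t)$ keeps the form $\sum_az_a(t)\otimes v_a$, and truncation to rank $r$ does not change it. Methods that do not end with such a step, for example those of \cite{KV19,ZH26,Zh26}, are not subject to the barrier.

\begin{remark}
In \cite[Remark~4.2]{KS26} and \cite[Section~3.1]{HKS26} it is suggested that high order follows once the bases represent the initial value exactly and the solution at the end of the step to high order. In the complex setting considered here, Theorem~\ref{thm:rank} shows that these two conditions alone do not suffice. For the problem with $k=3$, bases of rank $2r$ represent both $Y_0$ and $A(h)$ exactly, yet the local error is at least $ch^3$. This does not contradict \eqref{eq:KS}, nor the order of the integrators in \cite{HKS26} whose bases contain all Runge--Kutta stages.
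\end{remark}

\subsection{The number of sequential rounds}

Finally, we show that one round per step cannot exceed order one without information from earlier steps. It suffices to consider $n\times n$ matrices. An \emph{$s$-round method of width $m$} is a deterministic procedure that receives $\bY_0$ and $h$ and returns an approximation of the solution at time $h$. It learns about the right-hand side $\bF$ in $s$ successive rounds. In each round it selects a matrix $\bV$ with at most $m$ orthonormal columns and obtains the complete maps
\[
\bK\mapsto\bF(\bK\bV^*)\bV,\qquad \mathbf L\mapsto\bF(\bV\mathbf L^*)^*\bV .
\]
Taking $\bV$ to span all bases used in the round, this covers any set of simultaneous K-, L- and S-steps of a matrix BUG integrator, solved exactly. The proof below uses the resisting-oracle technique of Nemirovsky and Yudin \cite{NY83}.

\begin{theorem}\label{thm:rounds}
For every $s\ge1$ there are $c,h_1>0$ with the following property. Let $n\ge sm+s+2$ and $h\le h_1$. For every $s$-round method of width $m$ there is a smooth problem with a rank-one solution and vanishing normal components on which its error is at least $ch^{s+1}$. The bounds on $\bF$ and its derivatives do not depend on $n$, $h$ or the method.
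\end{theorem}

\begin{proof}
Fix a smooth, real, compactly supported function $\chi$ with $\chi(1)=1$. For orthonormal vectors $w_0,\dots,w_{s+1}$ put
\[
\bG=\sum_{j=0}^s(w_{j+1}w_j^*-w_jw_{j+1}^*),\qquad \bF(\bY)=\chi(\|\bY\|^2)\,(\bG\bY^*\bY-\bY\bY^*\bG),\qquad\bY_0=w_0w_0^* .
\]
The matrix $\bG$ is skew-Hermitian with spectral norm at most $2$, which gives the uniform bounds. Both terms of $\bF(\bY)$ are tangent at $\bY$. The solution is $\mathbf A(t)=u(t)u(t)^*$ with $u(t)=e^{t\bG}w_0$. We have $\bF(\bY)^*=\bF(\bY^*)$ and
\[
\bF(\bK\bV^*)\bV=\chi(\|\bK\|^2)\,(\bG\bV\bK^*\bK-\bK\bK^*\bG\bV).
\]
So the answers in a round are determined by $\bG\bV$.

Fix $w_0$. After the method has selected $\bV_j$ in round $j$, choose $w_j$ orthogonal to $w_0,\dots,w_{j-1}$ and to the columns of $\bV_1,\dots,\bV_j$. At the end choose $w_{s+1}$ orthogonal to all previous vectors and columns. The assumption on $n$ makes this possible. Since $w_i^*\bV_j=0$ for all $i\ge j$, the product $\bG\bV_j$ depends only on $w_0,\dots,w_j$. The construction is therefore consistent, and the method returns the same matrix when $w_{s+1}$ is replaced by $-w_{s+1}$ in $\bG$. For the two corresponding solutions,
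\[
w_{s+1}^*\mathbf A(h)w_0=\pm\frac{h^{s+1}}{(s+1)!}+O(h^{s+2}),
\]
with a constant that depends only on $s$. For small $h$, one of the two errors is at least $h^{s+1}/(2(s+1)!)$.
\end{proof}

A second-order one-step method of this type therefore needs a second sequential round, such as the pre-augmentation of \cite{Ku24,KS26}. The integrator of Section~\ref{sec:int} performs its additional sequential rounds only once, in the start-up.

\end{document}
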